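# Undecidability of Synchronization in Pulse-Coupled Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identical oscillators that excite each other by pulses synchronize from almost every initial state if their rise function is concave and each is coupled to all others. Which other networks synchronize has been asked since Mirollo and Strogatz proved this in 1990. Here we show that no algorithm can answer the question. This holds for every nonlinear rise function and every sufficiently small pulse strength, under the absorption rule and under every saturating partial reset. All units and all pulses are identical, and there is neither delay nor inhibition. The only input is a connected undirected graph of bounded degree.

The obstruction is not confined to rare initial states. No algorithm separates the graphs that synchronize from every state from those that synchronize with probability at most one percent. For leaky integrate-and-fire units with absorption and rational parameters, the set of synchronizing graphs is $\Pi^0_2$-complete, and the length of typical transients has no computable bound. Without leak the problem is decidable.

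## 1. Introduction

Pacemaker cells, fireflies and neurons interact through brief pulses. In the standard model, due to Peskin [16], the potential of each unit rises to a threshold. There the unit fires, is reset, and raises the potentials of its neighbors by a fixed amount. Mirollo and Strogatz [15] proved that identical units with a concave rise function synchronize from almost all initial states when coupled all-to-all. They suspected that any connected graph would do.

Later work examined the role of the units and of the network. Senn and Urbanczik [18] treated non-leaky units. Kirst and Timme [10] replaced the reset to a fixed value by a *partial reset* and showed that strengthening it can destabilize clusters one size after another. These theorems concern complete graphs. Local synchrony and waves have been studied on lattices and rings [7, 9], and specially designed couplings are known to synchronize all trees [12]. The general problem is to determine, for a given coupling, the graphs on which almost every state synchronizes. It is the first of the basic questions listed in [12, Sec. 3], and for lack of a criterion such questions have also been approached by machine learning [2].

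Here we show that the classical excitatory model admits no effective criterion. We fix the unit and the pulse strength once and for all, and translate a computer program into a graph that synchronizes if and only if the program halts on every input.

The closest earlier results are of three kinds. For Kuramoto oscillators, detecting a stable non-synchronous equilibrium is NP-hard [5, 20]. Maass [13] simulated Turing machines with spiking neurons, storing numbers in differences of spike times as we do; his networks use inhibition, individually chosen weights and delays, and a prepared initial state. Finally, global convergence is undecidable for piecewise affine maps [3, 4], where the map may be designed freely. In our setting only the graph is free, all interactions are symmetric and excitatory, and every initial state has to be controlled.

Section 2 describes the model. In Section 3 we state the results, construct the graphs, and determine the complexity of the problem for leaky and non-leaky units. Section 4 treats random initial states, and Section 5 discusses the scope of the results. Appendix A collects what we need about counter machines.

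## 2. Networks of Pulse-Coupled Units on Graphs

We use the model of [10], with the same pulse strength on every edge of a graph.

### 2.1. The Avalanche Process

Let $G=(V,E)$ be a finite, connected, undirected simple graph. Each unit $i\in V$ has a potential $u_i\in[0,1)$, which between firing events obeys

$$\dot u_i=F(u_i).\tag{2.1}$$

Here $F:[0,1]\to(0,\infty)$ is smooth. Units that reach the threshold $1$ start an *avalanche*. Let $\varepsilon>0$ be the pulse strength, and write $n_i(\Theta)$ for the number of neighbors of $i$ in $\Theta$. The avalanche is the smallest set $\Theta$ that contains every $i$ with $u_i+\varepsilon n_i(\Theta)\ge1$. Its members fire once, and the potentials become

$$u_i^+=\begin{cases}u_i+\varepsilon n_i(\Theta),& i\notin\Theta,\\ R\big(u_i+\varepsilon n_i(\Theta)-1\big),& i\in\Theta.\end{cases}\tag{2.2}$$

Every state thus generates an infinite sequence of avalanches. Some unit fires infinitely often, hence so do its neighbors, and by connectivity so does every unit.

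### 2.2. Absorption Rule and Partial Reset

The *partial reset function* $R$ is non-decreasing with $R(0)=0$. On general graphs it has to be bounded, since otherwise a unit with many neighbors could be reset above threshold.

**Definition 1.** $R$ is *saturating* if there are $\zeta_0\ge0$ and $\rho<1$ with $R(\zeta)=\rho$ for all $\zeta\ge\zeta_0$.

The absorption rule $R\equiv0$ of [15, 16] is the case $\zeta_0=\rho=0$. Another example is the linear partial reset of [10] with a cap, $R(\zeta)=\min(c\zeta,\rho)$.

### 2.3. Phase Representation and Synchronization

Take as the unit of time the time a free unit needs to rise from $\rho$ to $1$. In the rescaled potential $(u-\rho)/(1-\rho)$, its trajectory is the *rise function* $U$, with $U(0)=0$ and $U(1)=1$. We call $U$ *nonlinear* if $F$ is not constant on $[\rho,1]$. A sub-threshold pulse of rescaled size $w$ changes the phase $\phi$ to

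$$H_w(\phi)=U^{-1}\big(U(\phi)+w\big).$$

**Definition 2.** A state *synchronizes* if all but finitely many of its avalanches equal $V$. Let $P(G)$ be the Lebesgue measure of the set of such states in $[0,1)^V$. The graph $G$ is *synchronizing* if $P(G)=1$.

## 3. Network Dynamics

### 3.1. Results: No Criterion for Synchronization

A *Minsky machine* is a program with three counters (Appendix A). The set of Minsky machines that halt on every input is complete for the class $\Pi^0_2$ of statements of the form "for all $k$ there is an $n$ such that a decidable relation holds".

**Theorem 3.** *Let $R$ be saturating and $U$ nonlinear. There is $\varepsilon_0>0$ such that the following holds for each fixed $\varepsilon\in(0,\varepsilon_0)$. From a Minsky machine $\mathcal M$ one can compute a connected graph $G$ of maximal degree at most $10(1+\zeta_0)/\varepsilon$ such that:*

1. *if $\mathcal M$ halts on every input, every state of $G$ synchronizes;*
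2. *otherwise there is a non-empty open set of states from which the units never all fire together.*

*Hence the set of synchronizing graphs is $\Pi^0_2$-hard. Neither it nor its complement is recursively enumerable.*

The open set in the second case may be very small. The next theorem shows that undecidability does not rely on this.

**Theorem 4.** *In the same setting, and for any $\gamma>0$, no algorithm accepts all connected graphs on which every state synchronizes and rejects all connected graphs with $P(G)\le\gamma$. This remains true under the degree bound of Theorem 3.*

We do not assume that $F$, $R$ or $\varepsilon$ is computable. They enter the construction only through finitely many fixed integers.

### 3.2. Strategy of the Analysis

We first group units into cliques that fire as a whole, in the spirit of the meta-oscillators of [10] and the passage from weighted to unweighted graphs in [5]. This gives weighted and almost directed connections (Section 3.3).

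We then show that a trajectory which avoids synchrony is forced to compute. Its avalanches must follow each other rapidly, so that most units simply count pulses (Section 3.4). The counts generate a clock and logic gates from any initial state, that is, they are self-stabilizing in the sense of [6]. Any later violation of the intended pattern leads to synchrony (Section 3.5).

Unbounded memory comes from the nonlinearity of $U$. It lets us multiply a short time gap by one of two factors, so that logarithms of ratios of gaps behave as counters (Section 3.6). In Section 3.7 we connect these counters to a program.

### 3.3. Notations: Cells, Compartments and Counts

**Definition 5.** A *cell network* is a finite set of *cells*, each consisting of *compartments*. A compartment $p$ of a cell $X$ has weights $w_{pY}\in\varepsilon\mathbb N_0$ from the cells $Y\ne X$. For each such $p$ and $Y$, we add to $Y$ exactly $w_{pY}/\varepsilon$ *echo compartments*, each with the single weight $\varepsilon$ from $X$. Echo compartments create no further echoes.

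In the *cell dynamics*, each compartment has a potential that obeys (2.1) and jumps by $w_{pY}$ when $Y$ fires. A cell fires when any of its compartments reaches threshold, and avalanches are formed as before. All compartments of the firing cells are then reset to $\rho$.

The *graph* of a cell network is built as follows. Put $\nu=\lceil(1+\zeta_0)/\varepsilon\rceil$ and replace each compartment by a clique of $2\nu$ units. Arrange the cliques of each cell in a row, and join consecutive cliques completely. For each echo compartment add one *connector*: a unit adjacent to all of its clique and to all of the clique of the compartment that created it. In the graph, a cell *fires* if all its units fire in one avalanche. A spike of a connector is *stray* if neither adjacent cell fires with it.

**Lemma 6.** *Suppose that this graph is connected and $\varepsilon\le1$.*

*(a) Each cell fires, at the latest when one of its cliques has emitted $\nu$ spikes. Once all cells have fired, the graph follows the cell dynamics.*

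*(b) A connector has no stray spike after both adjacent cells have fired. It has at most $A_0$ stray spikes in any time interval of length $1$, where $A_0$ depends only on $F$ and $R$.*

*(c) There is $\xi_0>0$, independent of the network, with the following property. Suppose that the initial potentials in each clique differ by less than $\xi_0$, and that each connector starts below the adjacent cliques. Then the clique maxima follow the cell dynamics from the start.*

*Proof.* If $\nu$ units of a clique fire in one avalanche, so does the whole clique, and then the whole cell and all adjacent connectors. Each of these units receives at least $\nu$ pulses and is therefore reset to $\rho$.

Consider the avalanche in which the total number of spikes of a clique first reaches $\nu$. More than $\nu$ of its units have not fired earlier. They have now received $\nu$ pulses, so they fire, and hence the cell fires. From then on the units of each of its cliques have equal potentials, because they have the same neighbors outside the clique. They therefore fire only when the cell does.

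After both adjacent cells have fired, a connector receives pulses only when one of them fires, and it is then reset to $\rho$. Its potential never exceeds that of the clique last reset with it. So it fires exactly when an adjacent cell fires. The connectors then transmit precisely the weights of Definition 5. This proves (a) and the first part of (b).

Apart from firings of adjacent cells, a connector receives fewer than $2\nu$ pulses in its entire history. Their total size is at most $4+2\zeta_0$. Between a reset and a stray spike it must gain at least $1-\rho$. Thus we may take $A_0=1+(\max F+4+2\zeta_0)/(1-\rho)$.

For (c), choose $\xi_0$ so small that differences below $\xi_0$ stay below $\varepsilon$ during the longest possible rise to threshold. Common pulses do not change these differences. The first spike in a clique then makes the whole clique fire, and the argument for the connectors applies from the start. ∎

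From now on potentials, weights, $F$ and $\varepsilon$ refer to the rescaled variable, so that cells are reset to $0$. We extend $F$ to a smooth positive function on $\mathbb R$ with bounds $0<F_-\le F\le F_+$ and Lipschitz constant $L$. This also extends $U$ and $H_w$.

We will use the following consequence of Gronwall's inequality. Let two potentials $u,\tilde u$ start at $0$, and let $\tilde u$ receive the pulses of $u$ and additional pulses of total size $w$. Ignoring the threshold, up to time $1$ we have

$$0\le\tilde u-u\le e^Lw.\tag{3.1}$$

For an integer $\theta\ge1$, let $\omega_\theta$ be the least multiple of $\varepsilon$ that is at least $1/(\theta-\frac12)$. Only finitely many values of $\theta$ will occur, and for small $\varepsilon$ they all satisfy

$$1\le\theta\omega_\theta\le3,\qquad(\theta-1)\omega_\theta\le1-\omega_\theta/3.\tag{3.2}$$

For non-negative integers $a_Y$ we write

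$$\Big[\sum_Ya_YY\ge\theta\Big]$$

for a compartment with weights $a_Y\omega_\theta$. Its *count* is the number of spikes received since its last reset, each spike of $Y$ being counted $a_Y$ times. Its potential is $\omega_\theta$ times the count plus a *drift* due to (2.1).

By (3.2), **as long as the drift is below $\omega_\theta/3$, the compartment reaches threshold exactly when its count reaches $\theta$.**

We will always have $\sum a_Y\le\theta$. A clique then has at most $3/\varepsilon$ connectors, and all degrees are at most $6\nu+3/\varepsilon$. For small $\varepsilon$ this gives the degree bound of Theorem 3.

We fix

$$r=8,\qquad h=2r+4,\qquad m=2rh.$$

Section 3.6 introduces constants $\lambda,\alpha_*,\beta_*,\tau,n_0$ that depend only on $F$. After these we choose a large integer $J>4m$, then a much larger integer $J'$, and finally a small $\varepsilon$. We put $\eta=\omega_J$ and $\delta=\omega_{J'}$. None of these choices depends on the machine.

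### 3.4. Rapid Firing Away from Synchrony

The network has three kinds of cells.

- One cell $T$ has a compartment $[Y\ge1]$ for every other cell $Y$. It thus takes part in every avalanche. We call its spikes *ticks*.
- The *core cells* are specified in the following sections. Besides the compartments listed there, each has the compartment $[T\ge m]$.
- For each core cell $X$ and each $k=1,\dots,J$ there is a *guard* with compartments $[X\ge1]$ and $[kT\ge J]$.

The graph is connected, and in the cell dynamics each cell fires at least once in any $m$ consecutive ticks. A tick is *full* if all cells fire. This happens as soon as all core cells fire. After a full tick all units have equal potentials, so the state has synchronized.

**Lemma 7.** *Suppose that all cells have fired. If a tick is not full, the next tick follows within time $A_1\eta$, where $A_1=me^L/F_-$.*

*Proof.* Some core cell $X$ is silent at this tick. It last fired fewer than $m$ ticks and less than one time unit ago. For $0\le k\le J$, let $v_k$ be the present value of a potential that started at $0$ at that time and received $k\eta$ at every later tick, ignoring the threshold. Then $v_0<1\le v_J$, and (3.1) gives $0\le v_{k+1}-v_k\le me^L\eta$. So for some $k$,

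$$1-me^L\eta\le v_k<1.$$

If $k=0$, the compartments of $X$ have potential at least $v_0$. If $k\ge1$, consider the $k$-th guard of $X$. Since $X$ last fired, its compartments other than $[kT\ge J]$ have received at most $\varepsilon\le k\eta$ per tick. Hence the guard has not fired again, and it has a compartment at potential $v_k$. In both cases some compartment is within $me^L\eta$ of threshold. ∎

We choose $J$ so large that

$$F_+\,mA_1\eta<\frac1{12m},\qquad hA_1\eta\le\tau.\tag{3.3}$$

Along a non-synchronizing trajectory, all drifts are then eventually below $1/(12m)$. From that time on, all compartments with $\theta\le4m$ obey their counts exactly. Echo compartments stay below $m\varepsilon+1/(12m)<1$ and play no role.

### 3.5. Clock and Logic Gates

The core cell $C_0$ has no further compartments, so it fires at every $m$-th tick. We number the ticks modulo $m$, giving the spikes of $C_0$ the number $0$, and call this number the *beat*. A *round* consists of the beats $0,\dots,m-1$. With $C_m=C_0$, the other cells of the clock are:

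| cell | compartments |
|---|---|
| $D_j$, $1\le j\le m$ | $[C_j\ge1]$ and $[T\ge m-1]$ |
| $E_j$, $1\le j\le m$ | $[C_j\ge1]$ and $[T\ge m-2]$ |
| $C_j$, $1\le j\le m-2$ | $[D_{j+1}+E_{j+2}\ge3]$ |
| $C_{m-1}$ | $[D_m\ge2]$, and $[mC_0+K\ge m+2]$ for each of two *alarm* cells $K$ |

A cell is *forced at beat $j$* if it has the compartment $[C_j\ge1]$. Every core cell introduced later, including the alarms, will be forced at some beat.

**Lemma 8.** *On a non-synchronizing trajectory the following holds eventually. Each $C_j$ fires exactly at beat $j$, and no alarm fires twice among the beats $1,\dots,m-2$ of a round.*

*Proof.* If $C_j$ eventually fires exactly at beat $a$, then $D_j$ eventually fires exactly at beats $a-1,a$, and $E_j$ at beats $a-2,a$. In particular $D_m$ fires at beats $m-1$ and $0$.

Suppose that $C_{m-1}$ then fires at a beat other than $m-1$. Before the next beat $0$ its alarm counts stay below $m$, and at that beat its count of $D_m$ reaches $2$. So it next fires at beat $0$, and by the same argument it does so forever. Thus $C_{m-1}$ eventually fires either exactly at beat $m-1$ or exactly at beat $0$, whatever the alarms do.

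We now proceed downwards in $j$. If $C_{j+1}$ and $C_{j+2}$ fire at beats $j+1$ and $j+2$, the count of $C_j$ grows by $2,1,1$ at beats $j,j+1,j+2$. If both fire at beat $0$, it grows by $2,1,1$ at beats $0,m-2,m-1$. In either case call these three beats $a,a',a''$.

Every later spike of $C_j$ falls on one of them. A spike at $a''$ is followed by one at $a'$, a spike at $a'$ by one at $a$, and a spike at $a$ by one at $a$. So $C_j$ eventually fires exactly at beat $a$.

Consequently either each $C_j$ fires at beat $j$, or all fire at beat $0$. In the second case every core cell fires at beat $0$, and the state synchronizes. So the first case holds. Two spikes of an alarm among the beats $1,\dots,m-2$ would make $C_{m-1}$ fire before beat $m-1$, which is now excluded. ∎

Next we build logic. A *literal* is a statement "$X$ fired at the latest tick of beat $j$", or its negation. We introduce two kinds of core cells.

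- The *sampler* $S(X,j)$ has the compartment $[X\ge1]$ and is forced at all beats except $j$. At beat $j$ it fires if and only if $X$ does.
- The *inverter* $N(X,j)$ has the compartment $[C_j+S(X,j)\ge2]$ and is forced at all beats except $j$ and $j+1$. If $X$ fires at beat $j$, the inverter fires at $j$ but not at $j+1$. Otherwise it fires at $j+1$ but not at $j$.

We represent the positive literal by $S(X,j)$ and the negative literal by $S(N(X,j),j+1)$. Each of these cells fires at every tick, except that it misses one tick of the round when its literal is false.

Consider a disjunction of clauses, each a conjunction of at most four literals about beats outside $\{k-1,k,k+1\}$. Its *gate of beat $k$* is a core cell forced at beat $k+1$. For each clause, represented by cells $S_1,\dots,S_l$, the gate has the compartment

$$[S_1+\dots+S_l\ge l(m-1)].$$

The *switch* of a gate $Y$ of beat $k$ is a core cell forced at beat $k-1$, with the compartment $[C_k+Y\ge2]$.

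**Lemma 9.** *Suppose that the counts are obeyed and the clock runs as in Lemma 8. A gate of beat $k$ fires at beat $k+1$, and it fires at beat $k$ if and only if its formula is true. Its switch fires at beat $k-1$, and then at beat $k$ if the formula is true and at beat $k+1$ if it is false. Neither cell fires at any other beat.*

*Proof.* The gate is reset at beat $k+1$. During the next $m-2$ ticks the count of a clause is at most $l(m-2)$. At beat $k$ it equals $l(m-1)$ minus the number of false literals. This proves the claim for the gate.

If the formula is true, the count of the switch reaches $2$ at beat $k$, and after the reset it reaches only $1$. If the formula is false, the count reaches $2$ at beat $k+1$. ∎

### 3.6. Timers and the Return Map

We now specify the cells that are meant to start the avalanches.

Suppose a compartment is reset at time $0$ and receives pulses $\alpha$, $\beta$ and $W-\alpha-\beta$ at times $t\le t'\le s$, without firing. Its phase is then

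$$\Phi_W(t,t',s)=H_{W-\alpha-\beta}\Big(s-t'+H_\beta\big(t'-t+H_\alpha(t)\big)\Big).$$

This formula defines a smooth function for all real arguments. At $t=t'=s=0$ and $W=1$,

$$\partial_t\Phi=\frac{F(0)-F(\alpha)}{F(1)},\qquad\partial_{t'}\Phi=\frac{F(\alpha)-F(\alpha+\beta)}{F(1)}.\tag{3.4}$$

Put $\ell=1/(8(r+3))$. Since $F$ is not constant, the intermediate value theorem gives $0<\alpha_*<\alpha_*+\beta_*<1$ for which both expressions in (3.4) equal the same number $\lambda$, with $0<4|\lambda|<\ell$. This is the only place where the nonlinearity of $U$ is used.

At $t=t'=s=0$, $W=W'=1$ and $(\alpha,\beta)=(\alpha_*,\beta_*)$, the function

$$\Phi_{W'}(s,s,s)-\Phi_W(t,t',s)\tag{3.5}$$

has gradient $(-\lambda,-\lambda,2\lambda)$ in $(t,t',s)$. Choose $\tau>0$ such that, when all variables and parameters are within $\tau$ of these values, (3.5) is $\ell$-Lipschitz in $(t,t',s)$ for the maximum norm, and

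$$\partial_t\Phi/\lambda\in[\tfrac12,2],\qquad\partial_{t'}\Phi/\lambda\in[\tfrac12,2].\tag{3.6}$$

Let $\alpha,\beta$ be multiples of $\delta$ nearest to $\alpha_*,\beta_*$. Fix an integer $n_0>1+(r+3)F_+/F(1)$, and put

$$W_j=(J'-n_0-j)\delta\quad(0\le j\le r+2),\qquad\hat\delta=\delta/F(1).$$

By (3.2), $1-W_j$ lies between $(n_0+j-1)\delta$ and $(n_0+j)\delta$. For large $J'$ all parameters are therefore in the permitted range, and $W_j>\alpha+\beta$.

Divide each round into *blocks* $0,\dots,2r-1$ of $h$ ticks, with block numbers taken modulo $2r$. Divide each block into *slots* $0,\dots,r+2$. The first and last slots have one tick, and the others have two. Measure time from the first tick of the block. Let $x_j<y_j$ be the times of the ticks of slot $j$, and $s$ the time of the last tick. We describe the block by

$$\sigma=(x_1,y_1,\dots,x_r,y_r,s).$$

To each beat belongs a core cell, its *timer*. A timer of slot $j$ is forced at the first beat of the preceding block. Its main compartment has $\theta=J'$. From the clock cells of that block it receives $\alpha$, $\beta$ and $W_j-\alpha-\beta$, at ticks with times $t\le t'\le s$.

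We say that a pair of timers *copies slot $i$* if their times $(t,t')$ are $(y_i,y_i)$ and $(x_i,y_i)$. The timers are wired as follows.

- Slots $0$ and $r+2$ use $(t,t')=(s,s)$.
- Slot $j$ with $1\le j<r$ copies slot $j+1$, and slot $r$ copies slot $1$.
- In blocks $1,\dots,r-1$, slot $r+1$ is a *comparison*, with times $(y_1,x_2)$ and $(x_1,y_2)$. In the other blocks it copies slot $1$.

There is one modification. For $b=r,\dots,2r-1$, consider the timer in slot $r$ of block $b+1$ that uses $(x_1,y_1)$. It receives its pulse $\beta$ from the switch of a *boost gate* of beat $bh+1$ instead of from the clock. By Lemma 9 it uses $(x_1,x_1)$ when the formula of this gate is true, and $(x_1,y_1)$ otherwise. In the first case we call the copy *boosted*.

The timers *keep their schedule* if each fires exactly at its forced beat and at its own beat. In a copying pair, the timer with $(y_i,y_i)$ owns the first beat if $\lambda>0$ and the second if $\lambda<0$. The two timers of a comparison may take their two beats in either order.

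A timer receives no pulse in its main compartment during its own block. So if the schedule is kept, it reaches threshold by (2.1), at time $1-\Phi_{W_j}(t,t',s)$ after the end of the preceding block. Relative to the first tick of its own block, it fires at time

$$\Phi_{W_0}(s,s,s)-\Phi_{W_j}(t,t',s).\tag{3.7}$$

This defines two *return maps* from the vector $\sigma$ of one block to that of the next, one with a boost and one without. Let $\mathcal D=[-\tau,\tau]^{2r+1}$, with the maximum norm.

**Lemma 10.** *For large $J'$ the following holds.*

*(a) Both return maps are $\ell$-Lipschitz maps of $\mathcal D$ into itself. They have a common fixed point $\sigma^*$, which satisfies $x_j^*=y_j^*$ for all $j$ and $\|\sigma^*\|<(r+3)\hat\delta$.*

*(b) If $\|\sigma\|\le(r+3)\hat\delta$, each time (3.7) is within $\hat\delta/4$ of $j\hat\delta$.*

*(c) A pair that copies a positive gap $y_i-x_i$ fires in the scheduled order, and multiplies the gap by a smooth positive function of $\sigma\in\mathcal D$. This function depends only on the slot and on the boost. At $\sigma^*$ a boost increases it by a factor $\Gamma>1$.*

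*(d) The order in a comparison gives the sign of $\mu(\sigma)(y_1-x_1)-\mu'(\sigma)(y_2-x_2)$, where $\mu,\mu'$ are smooth and positive on $\mathcal D$.*

*Proof.* The Lipschitz bound follows from the choice of $\tau$. At $\sigma=0$, the time (3.7) equals $U^{-1}(W_0)-U^{-1}(W_j)=j\hat\delta+O(\delta^2)$. Since $\ell(r+3)=1/8$, this proves (b) for small $\delta$. It also shows that $\mathcal D$ and the cube $\|\sigma\|\le(r+\frac52)\hat\delta$ are invariant. On the subspace where $x_j=y_j$ for all $j$, the two maps agree, and they preserve this subspace. The contraction principle gives (a).

For (c), write $\Phi(y,y,s)-\Phi(x,y,s)$ as $y-x$ times an average of $\partial_t\Phi$. Likewise, $\Phi(y,y,s)-\Phi(x,x,s)$ is $y-x$ times an average of $\partial_t\Phi+\partial_{t'}\Phi$. Now use (3.6). At $\sigma^*$ the ratio of the two factors is $\Gamma=1+\partial_{t'}\Phi/\partial_t\Phi>1$.

For (d), subtract $\Phi(x_1,x_2,s)$ from both $\Phi(y_1,x_2,s)$ and $\Phi(x_1,y_2,s)$, and use (3.6) again. ∎

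The $r$ gaps move cyclically through the slots. We call the gap in slot $i$ of block $0$, together with its successive copies in slots $1,\dots,r$, *register $i$*. In block $b$, slot $1$ holds register $b+1$ modulo $r$. The comparison in block $i$ therefore involves registers $i$ and $i+1$, and the boost gate in block $r+i-1$ acts on register $i$.

For round $n$, let $\sigma(n)$ describe block $0$, and let $d_i(n)$ be the size of register $i$ in that block. Put $\chi_i(n)=1$ if register $i$ is boosted in round $n$, and $\chi_i(n)=0$ otherwise.

**Lemma 11.** *There are constants $c_1,\dots,c_{r-1}$ such that the numbers*

$$Z_i(n)=\frac{\log d_i(n)-\log d_{i+1}(n)+c_i}{\log\Gamma}$$

*have the following properties along any orbit of the return maps in $\mathcal D$ with positive gaps. With $e_n=\|\sigma(n)-\sigma^*\|\le\ell^ne_0$,*

$$Z_i(n+1)=Z_i(n)+\chi_i(n)-\chi_{i+1}(n)+O(e_n).\tag{3.8}$$

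*Moreover, the comparison in block $i$ of round $n$ gives the sign of $Z_i(n)+O(e_n)$. The implied constants depend only on $F$ and $\varepsilon$.*

*Proof.* The logarithms of the factors in Lemma 10(c) and (d) are Lipschitz on $\mathcal D$. Replacing them by their values at $\sigma^*$ therefore causes an error $O(e_n)$ in round $n$.

In one round every register passes through each of the slots $1,\dots,r$ exactly twice. Apart from boosts, the product of the factors at $\sigma^*$ is thus the same for all registers, and it cancels in $Z_i$. This gives (3.8).

No boost occurs between block $0$ and the comparison in block $i$. The factors at $\sigma^*$ collected on the way, including $\mu$ and $\mu'$, are the same in every round. We let $c_i$ be the logarithm of the ratio of their products for the two registers. ∎

### 3.7. Existence of Non-Synchronizing Trajectories

The numbers $Z_i$ are real, and a comparison near zero is unreliable. We use a notion of machine that allows for both.

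**Definition 12.** A *real counter machine* has finitely many states, some of which are halting. Each state $q$ has an update $v(q)\in\{0,\pm\mathbf e_1,\dots,\pm\mathbf e_{r-1}\}$, where the $\mathbf e_i$ are the unit vectors. Each non-halting state has a tested index $i(q)$ and successors $q^+,q^-$.

A *run* is a sequence $(q_n,z_n)$ with $z_n\in\mathbb R^{r-1}$ and $z_{n+1}=z_n+v(q_{n+1})$. Here $q_{n+1}=q_n^\pm$ according to the sign of coordinate $i(q_n)$ of $z_n$, and either successor is allowed if this coordinate is zero. A run is *clean* if it is infinite and all counters lie in $\mathbb Z+\frac12$.

Given such a machine, we complete the network with the following gates and the samplers and inverters they require. Put $k_*=rh-1$.

- For each state $q$, a gate $Q'_q$ of beat $0$ with the formula "$Q_q$ fired at beat $k_*$".
- For each state $q$, a gate $Q_q$ of beat $k_*$. Its formula says that for some state $p$ and sign with $p^\pm=q$, the gate $Q'_p$ fired at beat $0$ and the comparison in block $i(p)$ gave that sign. The result of a comparison is a literal about its first beat, which is at most $k_*-2$.
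- The boost gate of register $i$. Its formula says that $Q_q$ fired at beat $k_*$ for some $q$ with $v(q)=\mathbf e_j$, $j\ge i$, or with $v(q)=-\mathbf e_j$, $j<i$.
- A gate $B$ of beat $0$ with the formula "$Q_q$ fired at beat $k_*$ for some non-halting $q$".
- The two alarms, which are gates of beats $1$ and $4$. Together they test whether a timer violated its schedule, whether two different $Q_q$ fired at beat $k_*$, and whether $B$ was silent at beat $0$.

Each alarm condition is a disjunction of clauses with at most four literals. Each clause concerns a single beat or the two beats of a comparison, so at least one of the alarms is allowed to read it.

If $Q_q$ is the only state gate that fires at beat $k_*$, the boosts satisfy

$$(\chi_i-\chi_{i+1})_{i=1}^{r-1}=v(q).\tag{3.9}$$

**Proposition 13.** *If some state of the graph does not synchronize, the machine has an infinite run.*

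*Proof.* After finitely many ticks Lemmas 6–9 apply. An alarm whose formula is true fires at beats $1,2$ or at beats $4,5$. By Lemma 8, both alarm formulas are therefore eventually false in every round.

From then on the timers keep their schedule. In each round $n$, exactly one state gate fires at beat $k_*$, and its state $q_{n+1}$ is non-halting. The blocks obey (3.7). Their vectors lie in $\mathcal D$ by (3.3), and their gaps are positive because distinct ticks occur at distinct times.

By (3.8) and (3.9), the errors $Z(n+1)-Z(n)-v(q_{n+1})$ are summable. Hence there are vectors $z_n$ with

$$z_{n+1}=z_n+v(q_{n+1}),\qquad Z(n)-z_n\to0.$$

Each coordinate of $z_n$ stays in one coset of $\mathbb Z$, so its non-zero values are bounded away from zero. By Lemma 11, for large $n$ each comparison gives the sign of the corresponding coordinate of $z_n$, unless that coordinate is zero. A tail of $(q_n,z_n)$ is thus an infinite run. ∎

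**Proposition 14.** *If the machine has a clean run, there is an open cube of states of the graph from which no full tick occurs. Its side $\xi>0$ depends only on $F$, $R$, $\varepsilon$ and the initial counters of the run.*

*Proof.* A clean run $(q_n,z_n)$ prescribes a firing pattern. The clock runs as in Lemma 8 and the timers keep their schedule. In round $n$ the comparisons give the signs of $z_n$, and the true state gates are $Q'_{q_n}$ and $Q_{q_{n+1}}$. The remaining cells follow their counting rules, and the alarm formulas are false. We start just before round $2$, so that every compartment has a well-defined history in this pattern.

Give each compartment the sum of the pulses it has received since its last reset in the pattern, plus any drift in $(\delta,2\delta)$. The only exceptions are the main compartments of the timers of block $0$. We set these to reach threshold in the scheduled order, the first within time $\delta$. We require that $\sigma(2)$ be close to $\sigma^*$ and that

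$$\|Z(2)-z_2\|<\tfrac18.$$

Both requirements can be met, because $Z$ depends only on ratios of the gaps. We take $\sigma(2)$ so close to $\sigma^*$ that all error terms of Lemma 11 add up to less than $\frac18$.

We show by induction over the ticks that the cell dynamics follows the pattern. Suppose it has done so up to now. By Lemma 10(b), all blocks so far satisfy $\|\sigma\|\le(r+3)\hat\delta$. Up to the end of the block that charges it, a timer then has potential at most

$$W_0+F_+(r+3)\hat\delta<1,$$

by the choice of $n_0$. So it does not fire early. The pause between two blocks is at most $n_0\delta/F_-$. Hence all drifts up to the next scheduled tick are $O(\delta)$, with a constant independent of $J'$. For large $J'$ they are below $\eta/3$. All compartments with $\theta\le J$, including those of the guards, thus obey their counts, and echo compartments stay below threshold.

The next tick is therefore started by a timer of the block now due. These timers fire in the scheduled order by Lemma 10(b) and (c). The comparisons give the prescribed signs, without ties, because every coordinate of $z_n$ has modulus at least $\frac12$ and the total error is below $\frac14$. The counting rules then force the prescribed spikes. They produce no others, since the prescribed set of cells is closed under these rules and an avalanche is the smallest closed set. This completes the induction. In particular $C_0$ and $C_1$ never fire together.

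All our conditions on the initial potentials are open. Those on the $h$ timers of block $0$ depend on the machine only through $z_2$, which has finitely many possible values once $z_0$ is given. Let the connectors start in $(0,\delta)$. Lemma 6(c) now gives the required cube. ∎

*Proof of Theorem 3.* Apply the construction to the real counter machine that Lemma 18 in Appendix A associates with $\mathcal M$. The graph is computable from $\mathcal M$. If $\mathcal M$ halts on every input, there is no infinite run, and every state synchronizes by Proposition 13. Otherwise there is a clean run, and Proposition 14 applies. ∎

### 3.8. Leaky and Non-Leaky Units – Two Solvable Examples

For Peskin's model the lower bound of Theorem 3 is exact. Let $S_n(G)$ be the set of states for which one of the first $n$ avalanches equals $V$, and write $|S_n(G)|$ for its volume. For a synchronizing graph, the *median transient* is the least $n$ with $|S_n(G)|\ge\frac12$.

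**Corollary 15.** *Let $R\equiv0$, and let $F(u)$ be proportional to $I-u$ with rational $I>1$. Let $\varepsilon<\varepsilon_0$ be rational. Then the set of synchronizing graphs is $\Pi^0_2$-complete. Their median transients are not bounded by any computable function of the number of units.*

*Proof.* Between avalanches all numbers $I-u_i$ are multiplied by a common factor, until the smallest equals $I-1$. So $S_n(G)$ is a semialgebraic set with a computable description over $\mathbb Q$. By Tarski's decision procedure [19] we can test whether a dyadic cube lies in this set or in its complement. The boundary has measure zero, so $|S_n(G)|$ is computable to any accuracy.

Under absorption, one avalanche equal to $V$ implies synchronization. Hence $P(G)=1$ if and only if for every $k$ there is an $n$ with $|S_n(G)|>1-1/k$. This is a $\Pi^0_2$ statement, and Theorem 3 gives completeness.

If a computable function $f$ bounded the median transients, we could compute $|S_{f(|V|)}(G)|$ to within $\frac1{10}$. This would separate the two classes of Theorem 4 for $\gamma=\frac14$. ∎

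The assumption that $U$ is nonlinear cannot be dropped.

**Proposition 16.** *If $R\equiv0$, $F$ is constant and $\varepsilon$ is rational, it is decidable whether a graph is synchronizing.*

*Proof.* We use the region construction of Alur and Dill [1]. Let $k$ be a positive integer with $k\varepsilon\in\mathbb Z$. Classify states by the integer parts of the numbers $ku_i$, by the weak order of their fractional parts, and by which fractional parts vanish.

The flow moves all coordinates at the same speed, pulses add integers to $ku_i$, and resets set it to zero. So the class of a state determines the next avalanche and the class after it. There are finitely many classes, and we can check whether every class of positive measure leads to the avalanche $V$. ∎

## 4. Robustness: Random Initial States

To prove Theorem 4 we join many copies of the network, so that a random state starts the computation in at least one copy with high probability. The coupling must leave a running computation undisturbed, and it must still synchronize copies that have stopped.

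Let $\mathcal M$ be a Minsky machine that begins by erasing its input. Take several copies of its cell network. Add a *hub* cell $O$ with one compartment that has no input. Give the cell $T$ of each copy a *link compartment* $[O\ge\theta_O]$, with its echoes in $O$. We fix $\theta_O$, before choosing $\varepsilon$, so large that the weight $g=\omega_{\theta_O}$ satisfies

$$e^L(A_0+2)\,g\le1/m.\tag{4.1}$$

The resulting graph is connected and obeys the same degree bound. Ticks and full ticks now refer to a single copy.

**Lemma 17.** *From every initial state, the time between consecutive firings of the hub lies in $[1-A_2\varepsilon,1]$. The constant $A_2$ does not depend on $\varepsilon$, on $\mathcal M$ or on the number of copies.*

*Proof.* The upper bound is the free period. For the lower bound, we first bound the number of ticks of one copy between two consecutive firings of the hub.

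Each tick sends $\omega_m$ to a clique of every core cell, and each firing of a core cell sends $\omega_1$ to a clique of each of its guards. By Lemma 6(a), all cells of the copy have thus fired after a number of ticks that depends only on $m$ and $\rho$. After that, each cell fires at least once in $m$ ticks, and only the connectors to the hub can have stray spikes.

Consider a later tick which, together with its $m$ predecessors, lies strictly between the two firings of the hub. Take the first compartment of the copy to reach threshold in this tick. Pulses have contributed at most $1-\delta/3$ to its potential. For echo compartments this follows from the bound $m\varepsilon$, for the link compartment from the bound $A_0g$ of Lemma 6(b), and for all others from (3.2).

The remainder is drift, so these $m$ ticks took time at least $\delta/(3F_+)$. Since $\delta\ge1/J'$, the number of ticks between the two firings is bounded independently of $\varepsilon$.

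Each echo compartment of the hub has a single connector. Between firings of the hub, this connector fires only at ticks of one copy or as a stray spike. Every compartment of the hub therefore receives total input $O(\varepsilon)$, and (3.1) gives the claim. ∎

*Proof of Theorem 4.* Take $\varepsilon$ so small that $A_2\varepsilon<\min\big(\frac12,\,g/(2F_+)\big)$. The hub then fires at most twice in a time interval of length $1$. Between two ticks, a link compartment thus receives at most $(A_0+2)g\le1/m$.

While the ticks of a copy are rapid, its link compartment stays below threshold and has no effect. The proof of Lemma 7 is unchanged. Hence Propositions 13 and 14 hold for each copy, whatever the initial state of the rest of the graph. For Proposition 13 this means that a copy which never has a full tick yields an infinite run.

Suppose first that $\mathcal M$ does not halt. By Lemma 18 there is a clean run whose initial counters do not depend on $\mathcal M$. So the side $\xi$ in Proposition 14, measured in the original potentials, can be taken to be a fixed rational number. If a copy has $N$ units, it starts in the cube with probability $\xi^N$, and these events are independent for different copies. With $n$ copies,

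$$P(G)\le(1-\xi^N)^n.$$

We may assume that $\gamma$ is rational, and we compute an $n$ for which the right side is at most $\gamma$.

Suppose now that $\mathcal M$ halts. From any initial state, each copy eventually has a full tick. After such a tick only its link compartment receives input. By (3.1) and (4.1), all its compartments have potential at least $1-1/m$ when the next tick begins. The spike of $T$ then fires every core cell, so this tick is full as well.

Eventually there are no stray spikes, and each copy acts as a single oscillator that receives the pulse $g$ from the hub. Let $\phi\in(0,1]$ be its phase just before a firing of the hub. Let $D\in[1-A_2\varepsilon,1]$ be the time until the next such firing. If $U(\phi)+g<1$, the copy fires once on its own in between, and its phase before the next firing of the hub is

$$H_g(\phi)+D-1\ \ge\ \phi+\frac{g}{2F_+}.$$

This can happen only finitely often in a row, so the copy eventually fires with the hub. It then does so forever, because $U(D)+g\ge1$. Thus every state synchronizes.

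An algorithm as in the theorem would therefore decide whether $\mathcal M$ halts, which is impossible. ∎

## 5. Discussion

We have shown that the graphs on which identical excitatory oscillators synchronize cannot be recognized by any algorithm. In particular, no computable condition on degrees, spectra, cuts or subgraphs characterizes them, and the probability of synchronization cannot be approximated in general. On complete graphs the sign of the curvature of the rise function separates synchronization from clustering [10, 15]. On general graphs any curvature at all makes the problem undecidable.

Useful sufficient conditions remain possible. For example, let $R\equiv0$, and suppose that every non-empty proper set $S\subset V$ has more than $\min(|S|,|V\setminus S|)/\varepsilon$ boundary edges. An avalanche $S\ne V$ delivers less than $|V\setminus S|$ to its complement, since no unit there fires. It therefore delivers more than $|S|$, and the sum of all potentials rises by at least a fixed amount. This cannot go on forever, so every state synchronizes. By the Chernoff bound, for fixed $\varepsilon$ the condition holds for almost all large graphs. The expectation of Mirollo and Strogatz is thus correct for almost all graphs, although the exceptions cannot be listed.

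Our proof has two limitations. First, single pulses are arbitrarily weak, but the neighbors of a unit together supply more than the distance from reset to threshold. We do not know whether undecidability persists when the total input is below this distance, as assumed in [10], where linear partial resets need no cap. Second, the counters rely on the exact cancellation in Lemma 11, which heterogeneity or noise would destroy. The complexity of synchronization under such perturbations is left open.

## Appendix A. Counter Machines

A Minsky machine has a finite program and three non-negative integer counters, which it can increment, decrement and test for zero. It starts with an input $n\ge1$ in the first counter and zero in the others. Such machines effectively simulate Turing machines [14]. Consequently, halting on every input is $\Pi^0_2$-complete, and halting is undecidable for machines that erase their input [17].

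To control runs from arbitrary configurations, we restart the simulation with a growing budget. This device is standard in work on mortality problems [3, 4, 8, 11].

**Lemma 18.** *From a Minsky machine $\mathcal M$ one can compute a real counter machine with $r-1=7$ counters and the following properties. If $\mathcal M$ halts on every input, it has no infinite run. If $\mathcal M$ does not halt on input $n$, it has a clean run whose initial counters depend only on $n$.*

*Proof.* We first write a program for seven counters with values in $\mathbb Z$. It can add $\pm1$ and test whether a counter is positive. It clears a counter by incrementing while the counter is not positive, and then decrementing while it is positive. Besides the three counters of $\mathcal M$, it has counters $n,b,s$ and one auxiliary counter. It repeats the following steps.

1. Increment each of $n$ and $b$ while it is not positive. Then add $1$ to $b$.
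2. Clear the other five counters. Using the auxiliary counter, copy $n$ to the input counter and $b$ to $s$, restoring $n$ and $b$.
3. Start $\mathcal M$. While $s>0$, decrement $s$ and perform one step of $\mathcal M$. Halt if $\mathcal M$ halts.

Each inner loop moves its tested counter towards the exit. So from any configuration the program halts or reaches step 1. After that step $n$ is a fixed positive input, $b$ grows in each pass, and $\mathcal M$ is simulated on input $n$ for $b$ steps. An infinite integer run therefore exists if and only if $\mathcal M$ fails to halt on some input $n$. In that case there is one that starts with all counters other than $n$ equal to zero.

Now replace each increment or decrement by three. Replace each test of a counter $z$ by the sequence: subtract $1$, test, add $2$, test, subtract $1$. The machine halts if the two results differ, and otherwise branches on the common result. This is a real counter machine in the sense of Definition 12.

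Two positive results imply $z\ge1$, and two negative results imply $z\le-1$. An infinite run reaches the start of one of the replaced instructions after finitely many steps. From there the integers $\lceil z/3\rceil$ form an infinite run of the integer program.

Conversely, an infinite integer run with counter values $k$ gives a run with $z=3k-\frac32$. Both tests are positive if $k\ge1$ and both are negative if $k\le0$. All values lie in $\mathbb Z+\frac12$, so this run is clean. ∎
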